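\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\def\e{\varepsilon}
\def\R{\mathbb R}
\begin{document}

\title{On guided plasmon modes of a metal wedge\\ and of a V-groove}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} For the full Maxwell system and all permittivities below the critical interval, a guided plasmon mode is shown to exist on a metal wedge of any angle less than $\pi$ and in a V-groove of any angle not exceeding $\pi/3$. The bound $\pi/3$ is sharp, and the propagation constants are found explicitly in the good conductor limit.

\section{Introduction. Setting of the problem}

A flat interface between a metal and a dielectric carries a surface wave, the plasmon polariton. If the interface has an edge, this wave may become localized near the edge. Such waves are called wedge plasmons when the metal is convex and channel plasmons when it forms a groove. They are widely used to guide light on subwavelength scales, see \cite{GB}.

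The electrostatic problem for a wedge was solved in \cite{DM}. For the Maxwell system the variables do not separate, and the waves were investigated numerically (\cite{NM}, \cite{PG}, \cite{Pi}, \cite{YQ}, \cite{Mo}), by truncated Kontorovich--Lebedev expansions \cite{FO} and, for narrow grooves, by formal approximations \cite{BN}. A recurring question is which angles admit a guided wave. Cutoff angles, above which the wave disappears, were reported for the groove in \cite{PG} and for the wedge in \cite{Pi}; a cutoff angle for the wedge is also predicted in \cite{FO}.

Rigorous results on media with negative permittivity concern the Fredholm property (\cite{BCC1}, \cite{BCC2}) and the spectra of the electrostatic wedge \cite{Pe}, of scalar polygonal cavities \cite{HP} and of the flat interface \cite{BDPW}. We know of no proof of existence or absence of wedge or channel plasmons for the Maxwell system.

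Here we show that a lossless metal wedge has no cutoff angle, while a groove guides a wave down to zero frequency exactly when its angle is at most $\pi/3$. As in the theory of optical fibers \cite{BB}, we rely on the min-max principle. Trial fields built from a surface wave were used for an elastic wedge in \cite{K}. In our case the permittivity changes sign, so that both the variational principle and the trial fields have to be constructed differently.

\smallskip

Let $(r,\vartheta)$ be polar coordinates in the $(x,y)$-plane, $0<a<\pi$, and
$$
D=\{r>0,\ |\vartheta|<a\},\qquad M=\R^2\setminus\overline D .
$$
The interface $\Gamma$ consists of the faces $\Gamma_\pm=\{\vartheta=\pm a\}$. The permittivity is $\e=1$ in the dielectric $D\times\R$ and $\e=-\kappa$ in the metal $M\times\R$; the permeability equals $1$. We speak of a {\it wedge} of angle $\theta=2\pi-2a$ if $a>\pi/2$, and of a {\it groove} of angle $\theta=2a$ if $a<\pi/2$. We always assume that
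\begin{equation}\label{kc}
\kappa>\kappa_c:=\frac{2\pi-\theta}{\theta}.
\end{equation}

\begin{Remark}
In the critical interval $\kappa_c^{-1}\le\kappa\le\kappa_c$ the transmission problem is not Fredholm in the energy space, see \cite{BCC1}, \cite{HP}. For the Drude law $\kappa=\omega_p^2/\omega^2-1$, condition (\ref{kc}) describes the whole band $0<\omega<\omega_p\sqrt{\theta/2\pi}$ below the critical frequencies, and $\kappa\to\infty$ means $\omega\to0$.
\end{Remark}

Fields proportional to $e^{i\beta z}$, with vacuum wave number $k>0$, satisfy
\begin{equation}\label{max}
\curl_\beta E=ikH,\qquad \curl_\beta H=-ik\e E\qquad\mbox{in }\R^2 .
\end{equation}
The subscript $\beta$ indicates that $\partial_z$ is replaced by $i\beta$. The plasmon of the flat interface has the propagation constant $\beta_*=k\sqrt{\kappa/(\kappa-1)}$. A {\it guided mode} is a nonzero solution $(E,H)\in L^2(\R^2)^6$ of (\ref{max}) with $\beta>\beta_*$.

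\begin{Theorem}\label{T1}
A wedge of any angle $\theta\in(0,\pi)$ has a guided mode for every $\kappa>\kappa_c$.
\end{Theorem}

\begin{Theorem}\label{T2}
{\rm(i)} A groove of angle $\theta\le\pi/3$ has, for every $\kappa>\kappa_c$, a guided mode with
$$
\frac{\beta^2}{k^2}>1+\frac{\kappa+1}{\kappa^2\sin^2(3\theta/2)-1}.
$$
{\rm(ii)} A groove of angle $\theta\in(\pi/3,\pi)$ has no guided modes if $\kappa$ exceeds some $\kappa_1(\theta)$.
\end{Theorem}

Let $\beta_1\ge\beta_2\ge\dots$ be the propagation constants of the guided modes, repeated according to multiplicity. We put $\beta_j=\beta_*$ if there are fewer than $j$ modes.

\begin{Theorem}\label{T3}
For fixed $\theta$ and $j\ge1$,
\begin{equation}\label{as}
\frac{\beta_j^2}{k^2}=1+\frac1{\kappa\eta_j^2}+o\Big(\frac1\kappa\Big),\qquad\kappa\to\infty .
\end{equation}
For a wedge, $\eta_1=\sin(\theta/2)$ and $\eta_j=1$ for $j\ge2$. For a groove, $\eta_j=\sin\big((2j+1)\theta/2\big)$ if $(2j+1)\theta<\pi$, and $\eta_j=1$ otherwise. In particular, if $\eta_j<1$, there are at least $j$ guided modes for large $\kappa$.
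\end{Theorem}

In Section \ref{S2} we express the number of guided modes as the negative index of a quadratic form. In Section \ref{S3} we study the problem in $D$ which arises as $\kappa\to\infty$. For a groove, a first-order differential substitution reduces it to Ursell's problem on edge waves over a sloping beach. Section \ref{S4} contains the trial fields. In Section \ref{S5} we pass to the limit and complete the proofs.

\medskip

We use the following notation. The normal to $\Gamma_\pm$ directed out of $D$ is $\nu=(-\sin a,\pm\cos a)$. With each face we associate Cartesian coordinates $(s,t)$, where $s$ runs along the face from the vertex and $t$ runs into the medium under consideration. A prime denotes $\partial_s$, and $\|\cdot\|_\Gamma$, $\|\cdot\|_D$ are $L^2$ norms. Subscripts $x,y,s,t,\nu$ denote components of plane vectors, and
$$
\rot F=\partial_xF_y-\partial_yF_x,\qquad\nabla^\perp h=(\partial_yh,-\partial_xh).
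$$
We put $\chi_R=\chi(r/R)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. We often use the elementary inequality
\begin{equation}\label{1d}
\int_0^l\big((\partial_tg)^2+\gamma^2g^2\big)\,dt\ge\gamma\tanh(\gamma l)\,g(0)^2,\qquad 0<l\le\infty .
\end{equation}

\section{Operator form of the problem (\ref{max})}\label{S2}

In this section we also allow the flat interface, for which $a=\pi/2$ and $\kappa_c=1$.

\subsection{Reduction to a bounded self-adjoint operator}

Fix $\beta>0$ and let ${\cal H}=\{E\in L^2(\R^2)^3:\curl_\beta E\in L^2(\R^2)^3\}$. The Fourier transform gives
$$
{\cal H}={\cal V}\oplus\nabla_\beta H^1(\R^2),\qquad{\cal V}=\{W\in H^1(\R^2)^3:\dv_\beta W=0\}.
$$
On ${\cal V}$ we use the inner product $\langle W,\widetilde W\rangle=\int\curl_\beta W\cdot\overline{\curl_\beta\widetilde W}$, which is equivalent to that of $H^1$. Consider the form
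$$
\ell(p,q)=\int_{\R^2}\e\,\nabla_\beta p\cdot\overline{\nabla_\beta q}
$$
and the space ${\cal P}=\{p\in H^1(\R^2):\Delta p=\beta^2p\mbox{ in }D\}$. The decomposition $H^1(\R^2)=H^1_0(D)\oplus{\cal P}$ is $\ell$-orthogonal, and $\ell$ is positive definite on $H^1_0(D)$.

On ${\cal P}$ the form $\ell$ is negative definite, by the reflection argument of \cite{BCC1}. Namely, the {\it angular reflection} between $M$ and $D$ preserves $r$, is affine in $\vartheta$ and fixes $\Gamma$. It changes the integrals of $|\nabla p|^2$ and $|p|^2$ by a factor of at most $\kappa_c$. A function $p\in{\cal P}$ minimizes $\int_D|\nabla_\beta p|^2$ among functions with the same trace. Hence $\int_D|\nabla_\beta p|^2\le\kappa_c\int_M|\nabla_\beta p|^2$, and it remains to use (\ref{kc}).

Thus $\ell$ defines an isomorphism of $H^1$ onto its dual. For each $W\in{\cal V}$ there is a unique field $E[W]\in W+\nabla_\beta H^1$ with $\dv_\beta(\e E[W])=0$, and it depends continuously on $W$. The formula
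$$
\langle TW,\widetilde W\rangle=\int\e E[W]\cdot\overline{E[\widetilde W]}=\int\e E[W]\cdot\overline{\widetilde W}
$$
defines a bounded self-adjoint operator in ${\cal V}$. The square integrable solutions of (\ref{max}) are given exactly by $E=E[W]$ with $TW=k^{-2}W$.

We put
$$
Q(E)=\int_{\R^2}\big(|\curl_\beta E|^2-k^2\e|E|^2\big),\qquad{\cal H}_0=\{E\in{\cal H}:\dv_\beta E=0\mbox{ in }D\}.
$$
Every $E\in{\cal H}$ is uniquely written as $E[W]+\nabla_\beta p$, and then
\begin{equation}\label{block}
Q(E)=\langle(I-k^2T)W,W\rangle-k^2\ell(p,p).
\end{equation}
Moreover, $E\in{\cal H}_0$ if and only if $p\in{\cal P}$. Denote by ${\rm ind}\,Q$ the maximal dimension of a subspace of ${\cal H}_0$ on which $Q$ is negative. By (\ref{block}), it equals the dimension of the spectral subspace of $T$ for the ray $(k^{-2},\infty)$.

\subsection{Scaling and an estimate from below}

For $\beta>k$ we introduce the parameter
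\begin{equation}\label{tau}
\tau=\frac1\kappa\sqrt{\frac{\beta^2+\kappa k^2}{\beta^2-k^2}},\qquad\mbox{so that}\qquad\frac{\beta^2}{k^2}=1+\frac{\kappa+1}{\kappa^2\tau^2-1}.
\end{equation}
Guided modes correspond to $\kappa^{-1}<\tau<1$. The geometry is invariant under dilations, so only the ratio $\beta/k$ matters. We therefore normalize $\beta^2-k^2=1$, that is,
\begin{equation}\label{norm}
\gamma:=\sqrt{\beta^2+\kappa k^2}=\kappa\tau,\qquad k^2=\frac{\gamma^2-1}{\kappa+1},\qquad\beta^2=\frac{\gamma^2+\kappa}{\kappa+1},
\end{equation}
and denote the corresponding form by $Q_\tau$. Writing $E=(F,iu)$ with a plane field $F$, we get
$$
Q_\tau(E)=\int_{\R^2}\Big(|\nabla u-\beta F|^2+|\rot F|^2-k^2\e\big(|F|^2+|u|^2\big)\Big).
$$
The inclusion $E\in{\cal H}_0$ means that $u\in H^1$, that $F,\rot F\in L^2$, and that $\dv F=\beta u$ in $D$. It suffices to consider real $F$ and $u$. Put
$$
d[v]=\int_D\big(|\nabla v|^2+v^2\big),\qquad m[v]=\int_M\big(|\nabla v|^2+\gamma^2v^2\big).
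$$
For $f\in H^{1/2}(\Gamma)$, let $v_f\in H^1(D)$ be the solution of $\Delta v=v$ with trace $f$.

\begin{Lemma}\label{L1}
Let $E=(F,iu)\in{\cal H}_0$ and $f=u|_\Gamma$. For every real $h\in H^1(\R^2)$,
\begin{equation}\label{dual}
\frac{Q_\tau(E)}{k^2}\ge\frac{\kappa}{\gamma^2}\,m[u]-d[v_f]-d[h]-\frac{m[h]}{\gamma^2}+2c\int_D\nabla v_f\cdot\nabla^\perp h,
\end{equation}
where $c=\gamma^{-2}\sqrt{(\gamma^2+\kappa)(\gamma^2-1)}$.
\end{Lemma}

\noindent{\bf Proof.} For $q\in H^1_0(D)$ we have $Q_\tau(E+\nabla_\beta q)=Q_\tau(E)-k^2\ell(q,q)\le Q_\tau(E)$. Taking $\beta q=v_f-u$, we reduce the estimate to a field in ${\cal H}$ with $u=v_f$ in $D$. Next,
$$
\int(\rot F)^2\ge\int\big(2kh\rot F-k^2h^2\big)=\int\big(2kF\cdot\nabla^\perp h-k^2h^2\big).
$$
We insert this into $Q_\tau$ and minimize the integrand over $F$ pointwise. With $g^2=\beta^2-k^2\e$ this gives
$$
Q_\tau\ge\int g^{-2}\Big(-k^2\e\big(|\nabla u|^2+g^2u^2\big)-k^2\big(|\nabla h|^2+g^2h^2\big)+2\beta k\,\nabla u\cdot\nabla^\perp h\Big).
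$$
Here $g=1$ in $D$ and $g=\gamma$ in $M$. Since $\int_{\R^2}\nabla u\cdot\nabla^\perp h=0$ and $\beta k^{-1}(1-\gamma^{-2})=c$, we obtain (\ref{dual}).\hfill$\square$

\subsection{The counting principle}

\begin{Proposition}\label{P1}
Let $\kappa^{-1}<\tau\le1$. The number of guided modes whose parameter (\ref{tau}) is less than $\tau$, counted with multiplicity, equals ${\rm ind}\,Q_\tau$.
\end{Proposition}

\noindent{\bf Proof.} It suffices to show that $k^{-2}$ is not in the essential spectrum of $T$ when $\beta>\beta_*$.

{\bf Step 1}. Let the interface be flat. Let $\xi$ be the Fourier variable along it, $\Lambda_d=\sqrt{1+\xi^2}$ and $\Lambda_m=\sqrt{\gamma^2+\xi^2}$. The minima of $d$ and $m$ over functions with a given trace have the symbols $\Lambda_d$ and $\Lambda_m$. The last integral in (\ref{dual}) is, up to sign, the pairing of $h|_\Gamma$ with the tangential derivative of $f$. Maximizing over $h$, we bound $k^{-2}Q_\tau$ from below by the form in $f$ with the symbol
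$$
\frac{\kappa\Lambda_m}{\gamma^2}-\Lambda_d+\frac{c^2\xi^2}{\Lambda_d+\gamma^{-2}\Lambda_m}=\frac{(\kappa\Lambda_d-\Lambda_m)(\Lambda_d+\Lambda_m)}{\gamma^2\Lambda_d+\Lambda_m}.
$$
It is nonnegative for $\gamma=\kappa$, so ${\rm ind}\,Q_1=0$. Hence $I-k^2T$ is invertible for $\beta>\beta_*$. By (\ref{block}), $Q$ then defines an isomorphism of ${\cal H}$ onto its dual. Consequently, in the norms of $L^2(\R^2)$,
\begin{equation}\label{flat}
\|B\|\le C\big(\|\curl_\beta E-k^2B\|+\|\curl_\beta B-\e E\|\big),\qquad E,B\in{\cal H}.
\end{equation}

{\bf Step 2}. In the general case, suppose that $W_n\rightharpoonup0$ are unit vectors in ${\cal V}$ with $(I-k^2T)W_n\to0$. Put $E_n=E[W_n]$ and $B_n=\curl_\beta TW_n$. These fields are bounded in $L^2$, and
$$
\curl_\beta B_n=\e E_n,\quad\dv_\beta B_n=0,\quad\|\curl_\beta E_n-k^2B_n\|\to0,\quad\|B_n\|\to k^{-2}.
$$
Thus $B_n\rightharpoonup0$ in $H^1$, and $\chi_RB_n\to0$ in $L^2$ for each $R$.

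In a conical neighborhood of the half-plane $\pm y\ge0$, the function $\e$ coincides with the permittivity of a flat interface containing $\Gamma_\pm$. Write $1-\chi_R=\zeta_++\zeta_-$, where $\zeta_\pm$ are bounded cutoff functions supported in these neighborhoods and $|\nabla\zeta_\pm|\le C/R$. Applying (\ref{flat}) to $\zeta_\pm E_n$ and $\zeta_\pm B_n$, we get $\limsup\|\zeta_\pm B_n\|\le C/R$. For large $R$ this contradicts $\|B_n\|\to k^{-2}$.\hfill$\square$

\section{The limit problem}\label{S3}

\subsection{A quadratic form on the interface}

Let $X$ be the space of plane fields $V$ in $D$ with $V_s=0$ on $\Gamma$ and with finite norm
$$
\|V\|_X^2=\int_D\big((\dv V)^2+(\rot V)^2+|V|^2\big).
$$
We need the following classical description of $X$, see \cite{BS}, \cite{CD}; it carries over from polygons to a sector by localization. On $X_1=X\cap H^1(D)^2$ one has
\begin{equation}\label{X1}
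\|V\|_X^2=\int_D\big(|\nabla V|^2+|V|^2\big).
\end{equation}
If $a<\pi/2$, then $X=X_1$. If $a>\pi/2$, then $X$ is the direct sum of $X_1$ and the span of $\nabla(\chi_1r^\lambda\cos\lambda\vartheta)$, where $\lambda=\pi/(2a)$.

Since $\lambda>\frac12$, the trace $V\mapsto V_\nu$ is bounded from $X$ to $L^2(\Gamma)$, and it is compact into $L^2$ on bounded parts of $\Gamma$. For $f\in L^2(\Gamma)$ we define $V_f\in X$ by the identity $(V_f,W)_X=\int_\Gamma fW_\nu$, $W\in X$, and put
\begin{equation}\label{N}
N[f]=\|V_f\|_X^2=\max_{W\in X}\Big(2\int_\Gamma fW_\nu-\|W\|_X^2\Big).
\end{equation}
The compactness of the trace implies that
\begin{equation}\label{small}
N[f]\le\omega(\rho)\|f\|_\Gamma^2\quad\mbox{if }f=0\mbox{ for }r>\rho,\qquad\mbox{where }\omega(\rho)\to0\mbox{ as }\rho\to0.
\end{equation}

For $f\in H^{1/2}(\Gamma)$, let $h_f\in H^1(D)$ be defined by
\begin{equation}\label{hf}
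\int_D(\nabla h_f\cdot\nabla g+h_fg)=\int_D\nabla v_f\cdot\nabla^\perp g,\qquad g\in H^1(D).
\end{equation}
If $f\in H^1(\Gamma)$, this is the problem $\Delta h=h$ in $D$, $\partial_\nu h=\pm f'$ on $\Gamma_\pm$. By (\ref{hf}), the field $\nabla v_f-\nabla^\perp h_f$ has zero tangential trace and its $\rot$ is $h_f$. Its divergence is $v_f$. Integration by parts now shows that
\begin{equation}\label{rep}
V_f=\nabla v_f-\nabla^\perp h_f,\quad\dv V_f=v_f,\quad\rot V_f=h_f,\quad N[f]=d[v_f]-d[h_f].
\end{equation}

\subsection{The spectrum}

Put
$$
\mu_j=\sup_{L\subset L^2(\Gamma),\ \dim L=j}\ \ \min_{f\in L\setminus\{0\}}\frac{N[f]}{\|f\|_\Gamma^2}.
$$
If $J$ is the trace operator, then $N$ is the form of $JJ^*$. Hence the $\mu_j$ are also the max-min values of $J^*J$, that is, of the ratio $\|V_\nu\|_\Gamma^2/\|V\|_X^2$.

We use the following result on edge waves. The solutions were found in \cite{U}; for the completeness of the list see \cite{LL}, \cite{KMZ}. {\it Let $a<\pi/2$ and $0<\eta<1$. The problem
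\begin{equation}\label{urs}
\Delta w=w\quad\mbox{in }D,\qquad\partial_\nu w=\eta w\quad\mbox{on }\Gamma
\end{equation}
has a nonzero solution $w\in H^1(D)$ even in $y$ if and only if $\eta=\sin(2j+1)a$ with an integer $j\ge0$ and $(2j+1)a<\pi/2$. This solution is unique up to a factor and is a finite sum of decaying exponentials.}

There are no odd solutions. Indeed, extend an odd $w$ by zero from each half of $D$ to the quadrant $s,t>0$. Then (\ref{1d}) gives $d[w]\ge\|w\|_\Gamma^2$.

\begin{Proposition}\label{P2}
We have $\max\{1,\mu_j\}=1/\eta_j$, with $\eta_j$ as in Theorem \ref{T3}.
\end{Proposition}

\noindent{\bf Proof.} {\bf Step 1}. Let $a>\pi/2$. Then $D$ contains two disjoint quadrants adjacent to the faces. By (\ref{1d}) and (\ref{X1}), $\|V\|_X\ge\|V_\nu\|_\Gamma$ on $X_1$. Since $X_1$ has codimension one, $\mu_2\le1$.

Next, $2(V_x\dv V-V_y\rot V)=\dv(V_x^2-V_y^2,\,2V_xV_y)$, and $V=V_\nu\nu$ on $\Gamma$. Therefore
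\begin{equation}\label{rel}
\|V\|_X^2-\sin a\,\|V_\nu\|_\Gamma^2=\int_D\big((\dv V+V_x)^2+(\rot V-V_y)^2\big),\qquad V\in X.
\end{equation}
The singular field gives no contribution from the vertex because $2\lambda-1>0$. Take $v=v_f$ with $f=e^{s\cos a}$, and put $V=\nabla v-(v,0)$. This field is nonzero and square integrable. It satisfies $V_s=0$ on $\Gamma$, $\dv V=-V_x$ and $\rot V=V_y$. So it lies in $X$ and annihilates (\ref{rel}). Thus $1/\mu_1=\sin a=\sin(\theta/2)$.

{\bf Step 2}. Let $a<\pi/2$. Each half of $D$ is given by $0<t<s\tan a$. We apply (\ref{1d}) to $V_t$ and retain in (\ref{X1}) also the terms $(\partial_sV_t)^2+(\partial_tV_s)^2$. Since $1-\tanh l\le2e^{-2l}$, we get
\begin{equation}\label{cheap}
\|V\|_X^2\ge\|V_\nu\|_\Gamma^2+\tfrac12\|\rot V\|_D^2-2\int_\Gamma e^{-2s\tan a}V_\nu^2 .
\end{equation}
The last form is compact on $X$, so the spectrum of $J^*J$ above $1$ is discrete. It remains to find, for $0<\eta<1$, all $V\in X$ such that $V=V_f$ with $f=\eta V_\nu$.

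The value $\eta=\sin a$ does not occur. Indeed, (\ref{X1}) gives
$$
\|V\|_X^2-\sin a\,\|V_\nu\|_\Gamma^2=\int_D\big(|\partial_xV+V|^2+|\partial_yV|^2\big).
$$
If this vanishes, $e^xV$ is a constant vector normal to both faces, and so $V=0$.

{\bf Step 3}. Let $p=\eta/\sin a\ne1$, and let $V=V_f$ with $f=\eta V_\nu$. Then $\Delta V=V$, and $f$ is the trace of $-pV_x\in H^1(D)$. Hence $v_f=-pV_x$. By (\ref{rep}), the function $h=\rot V$ belongs to $H^1(D)$, and
$$
\dv V=-pV_x,\qquad\nabla^\perp h=-p\nabla V_x-V .
$$
Put $w=(h-pV_y)/(p^2-1)$. Then $w\in H^1(D)$ and $\Delta w=w$, and the last two equations yield
\begin{equation}\label{dar}
V=(\partial_yw,\ -\partial_xw-pw).
\end{equation}
For a field of this form, $V_s=\pm(\partial_\nu w-\eta w)$ on $\Gamma_\pm$. So $w$ solves (\ref{urs}).

Conversely, let $w\ne0$ solve (\ref{urs}), and define $V$ by (\ref{dar}). Then $V\in X$ and $\Delta V=V$. Moreover, $\dv V=-pV_x$, which equals $\eta V_\nu$ on $\Gamma$. Integration by parts gives $V=V_f$ with $f=\eta V_\nu$. Finally $V\ne0$, since otherwise $w=Ce^{-px}$ and $p=1$.

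Thus the required $\eta$ are the values $\sin(2j+1)a$ with $j\ge1$ and $(2j+1)a<\pi/2$, each of multiplicity one.\hfill$\square$

\subsection{The role of the angle $\pi/3$}

Let $a<\pi/2$ and $0<\sigma\le\pi/2-a$. By analogy with Ursell's solutions we put
$$
w_\pm=e^{-x\cos\sigma\pm y\sin\sigma},\qquad w_0=e^{-x\cos(\sigma-a)/\cos a},
$$
\begin{equation}\label{Phi}
\Phi=\big(-\sin a\,(w_+-w_-),\ \cos a\,(w_++w_--2w_0)\big).
\end{equation}
In $D$ we have $0<w_\pm\le1$. On $\Gamma_+$ we have $w_+=e^{-s\cos(\sigma+a)}$ and $w_-=w_0=e^{-s\cos(\sigma-a)}$, and symmetrically on $\Gamma_-$. It follows that
\begin{equation}\label{Phi2}
\Phi=(w_+-w_-)\,\nu\quad\mbox{on }\Gamma,\qquad\dv\Phi=\sin(\sigma+a)\,(w_+-w_-)\quad\mbox{in }\overline D.
\end{equation}
For $a\le\pi/6$ one may take $\sigma=2a$, and then $\Delta\Phi=\Phi$. This field will be used in Section \ref{S4}. For $a>\pi/6$ the choice $\sigma=\pi/2-a$ gives a strict supersolution, which leads to the following estimate.

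\begin{Proposition}\label{P3}
If $\pi/6<a<\pi/2$, there is $c_0>0$ such that
$$
N[f]+c_0\|\rot V_f\|_D^2\le\|f\|_\Gamma^2,\qquad f\in L^2(\Gamma).
$$
\end{Proposition}

\noindent{\bf Proof.} {\bf Step 1}. It suffices to find $\delta_0>0$ such that
\begin{equation}\label{hardy}
\|V\|_X^2\ge\int_\Gamma\big(1+\delta_0e^{-2s\tan a}\big)V_\nu^2,\qquad V\in X.
\end{equation}
Indeed, a convex combination of (\ref{cheap}) and (\ref{hardy}) gives $\|V\|_X^2\ge\|V_\nu\|_\Gamma^2+c_0\|\rot V\|_D^2$. On the other hand, (\ref{N}) gives $N[f]\le\|f\|_\Gamma^2+\|V_\nu\|_\Gamma^2-\|V\|_X^2$ for $V=V_f$.

By symmetry we may assume that one of $V_x,V_y$ is even in $y$ and the other is odd. Let $\Psi$ be a field of the same parity, smooth in $\overline D\setminus\{0\}$, with $\Psi_s=0$ on $\Gamma$. Suppose that its components $\Psi_i$, $i\in\{x,y\}$, have no zeros in $\overline D\setminus\{0\}$, except for the odd one on the bisector, and that $\Psi_i^{-1}(1-\Delta)\Psi_i\ge0$. Integrating Picone's inequality $|\nabla V_i|^2\ge\nabla\Psi_i\cdot\nabla(V_i^2/\Psi_i)$ and using (\ref{X1}), we obtain
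\begin{equation}\label{pic}
\|V\|_X^2\ge\int_\Gamma\sum_i\frac{\partial_\nu\Psi_i}{\Psi_i}\,V_i^2=\int_\Gamma\frac{\dv\Psi}{\Psi_\nu}\,V_\nu^2 .
\end{equation}
This is valid if $V$ has compact support in $\overline D\setminus\{0\}$ and its odd component vanishes near the bisector. Such fields are dense, by the usual truncations in $H^1$. So it remains to find, for each parity, a field $\Psi$ with $\dv\Psi/\Psi_\nu\ge1+\delta_0e^{-2s\tan a}$ on $\Gamma$.

From now on $\sigma=\pi/2-a$. Then $w_0=w_+w_-=e^{-2x\sin a}$, and $w_+=\partial_\nu w_+=1$ on $\Gamma_+$.

{\bf Step 2}. Let $V_x$ be odd. Put $g=w_0(1-w_+)(1-w_-)$ and $\Psi=\Phi-(0,\,2\delta g\cos a)$ with $0<\delta\le1$. The component $\Psi_x$ satisfies $\Delta\Psi_x=\Psi_x$ and vanishes only for $y=0$. Further, $w_++w_-\ge2\sqrt{w_0}$, and hence $g\le w_0(1-\sqrt{w_0})^2$. Away from the vertex this gives
$$
w_0+\delta g\le w_0(2-\sqrt{w_0})<\sqrt{w_0},
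$$
so that $\Psi_y>0$. Since $|(1-\Delta)g|\le Cw_0$ and $4\sin^2a>1$, for small $\delta$ we have
$$
(1-\Delta)\Psi_y=2\cos a\,\big((4\sin^2a-1)w_0-\delta(1-\Delta)g\big)\ge0 .
$$
Finally, $g=0$ on $\Gamma$, and (\ref{Phi2}) gives $\dv\Psi/\Psi_\nu=1+2\delta\cos^2a\,e^{-s\sin2a}$. This is enough, as $\sin2a\le2\tan a$.

{\bf Step 3}. Let $V_x$ be even. Let $v$ be the bounded solution of $\Delta v=v$ in $D$ with $v=1$ on $\Gamma$, and put $\Psi=\nabla v$. We have $w_\pm<v<1$ in $D$, so the Hopf lemma gives $0<\partial_\nu v<1$ on the open faces. The corner is convex, so $\nabla v$ is bounded and continuous in $\overline D$ and vanishes at the vertex. The maximum principle, applied to the derivatives of $v$, gives $\partial_xv<0$ in $D$ and $\partial_yv>0$ for $y>0$. Thus $\Psi$ is admissible, and on $\Gamma_+$
$$
\frac{\dv\Psi}{\Psi_\nu}-1=\frac1{\partial_\nu v}-1\ge1-\partial_\nu v=-\partial_\nu(v-w_+).
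$$
The right-hand side is positive and continuous for $s\ge0$.

Let $K_\lambda$ be the Macdonald function, with $\lambda=\pi/(2a)$. By the Hopf lemma there is $\delta_1>0$ such that $v-w_+\ge\delta_1K_\lambda(r)\cos\lambda\vartheta$ on the arc $r=1$. The maximum principle extends this inequality to $r\ge1$. Hence $1-\partial_\nu v\ge\delta_1\lambda K_\lambda(s)/s$ for $s\ge1$. Since $K_\lambda(s)\sim\sqrt{\pi/2s}\,e^{-s}$ and $2\tan a>1$, the required bound follows.\hfill$\square$

\section{Construction of trial fields}\label{S4}

We denote by $Q^D$ and $Q^M$ the parts of the integral $Q_\tau$ over $D$ and $M$.

\subsection{Two formulae for the energy}

Given $f\in H^1(\Gamma)$ and $\alpha\in\R$, we put in $D$
\begin{equation}\label{fD}
u=v_f,\qquad F=\beta\nabla v_f-(\beta-\alpha)\nabla^\perp h_f=\alpha\nabla v_f+(\beta-\alpha)V_f .
\end{equation}
Then $\dv F=\beta u$ and $\rot F=(\beta-\alpha)h_f$. The tangential traces are $u=f$ and $F_s=\alpha f'$, and any finite energy extension to $M$ with these traces gives an element of ${\cal H}_0$. In $Q^D$ the terms with $\nabla v_f\cdot\nabla^\perp h_f$ cancel. Using $\beta^2-k^2=1$ and (\ref{rep}), we find
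\begin{equation}\label{QD}
Q^D=(\beta-\alpha)^2d[h_f]-k^2d[v_f]=(1-2\alpha\beta+\alpha^2)\,d[h_f]-k^2N[f].
\end{equation}

On the metal side of a face we shall use the field
\begin{equation}\label{fM}
u=f(s)e^{-\gamma t},\qquad F_s=\alpha f'(s)e^{-\gamma t},\qquad F_t=-\frac\beta\gamma f(s)e^{-\gamma t}.
\end{equation}
Integration of its energy density over the quadrants $s,t>0$ of both faces gives
\begin{equation}\label{QM}
\frac{k^2}\tau\|f\|_\Gamma^2+\frac1\gamma\Big(\frac12+\frac{\beta^2}{2\gamma^2}-2\alpha\beta+\alpha^2\gamma^2\Big)\|f'\|_\Gamma^2 .
\end{equation}

\subsection{The wedge}

\begin{Lemma}\label{L2}
If $a>\pi/2$, then ${\rm ind}\,Q_1\ge1$.
\end{Lemma}

\noindent{\bf Proof.} Here $\gamma=\kappa$. We take $f=\chi_R$ and $\alpha=\beta$ in (\ref{fD}). Since $D$ contains two disjoint quadrants adjacent to the faces, (\ref{QD}) and (\ref{1d}) give $Q^D=-k^2d[v_f]\le-k^2\|f\|_\Gamma^2$.

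In each half $0<t<s\tan(\theta/2)$ of $M$ we put
$$
u=f(s)e^{-\gamma t},\qquad F=\frac\beta{\gamma^2}\nabla u+Z,\qquad Z=\frac{\beta(1-\gamma^{-2})}{\cos a}\,f'(s)e^{-\gamma t}\,(1,0),
$$
where $(1,0)$ is the unit vector of the $x$-axis. Both $u$ and $Z$ are continuous across the bisector, and $F_s=\beta f'$ on $\Gamma$. Completing the square, we get
$$
Q^M=\frac{\kappa k^2}{\gamma^2}\,m[u]+\int_M\big(\gamma^2|Z|^2+(\rot Z)^2\big)=\frac{k^2}\kappa\,m[u]+O(R^{-1}).
$$
Furthermore, as $R\to\infty$,
$$
m[u]=2\int_0^\infty\Big(\gamma f^2+\frac{f'^2}{2\gamma}\Big)\big(1-e^{-2\gamma s\tan(\theta/2)}\big)ds=\gamma\|f\|_\Gamma^2-\cot\frac\theta2+o(1).
$$
Hence $Q_1\le-k^2\kappa^{-1}\cot(\theta/2)+o(1)$, which is negative for large $R$.\hfill$\square$

\subsection{The narrow groove}

\begin{Lemma}\label{L3}
If $a\le\pi/6$ and $\eta=\sin3a$, then $\kappa\eta>5$ and ${\rm ind}\,Q_\eta\ge1$.
\end{Lemma}

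\noindent{\bf Proof.} We have $\gamma=\kappa\eta>\frac{\pi-a}a\cdot\frac{6a}\pi\ge5$. Let $\Phi$ be the field (\ref{Phi}) with $\sigma=2a$. Put $\psi=\dv\Phi|_\Gamma=\eta\Phi_\nu$ and $f=\chi_R\psi$.

We use the field (\ref{fD}) in $D$, the field (\ref{fM}) in the two quadrants of $M$ adjacent to the faces, and zero in the rest of $M$. On the rays $s=0$ the tangential components $u$ and $F_t$ vanish, because $f(0)=0$. So the field lies in ${\cal H}_0$, and $Q_\eta$ is the sum of (\ref{QD}) and (\ref{QM}). We examine this sum as $R\to\infty$.

{\bf 1}$^\circ$. We have $\Delta\Phi=\Phi$ in $D$ and $\Phi\cdot\partial_\nu\Phi=\eta\Phi_\nu^2$ on $\Gamma$. Also $|\Phi|\le Ce^{-\eta t}$ in each half of $D$. Therefore
$$
\|\chi_R\Phi\|_X^2=\eta\|\chi_R\Phi_\nu\|_\Gamma^2+\int_D|\nabla\chi_R|^2|\Phi|^2=\eta^{-1}\|f\|_\Gamma^2+O(R^{-1}).
$$
Taking $W=\chi_R\Phi$ in (\ref{N}), we get $\eta^{-1}\|f\|_\Gamma^2-N[f]\le C/R$.

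{\bf 2}$^\circ$. Put $c_1=\cos a$ and $c_3=\cos3a\ge0$. The function
$$
h=\rot\Phi=2c_1w_0-c_3(w_++w_-)
$$
decays exponentially, also when $c_3=0$. It solves $\Delta h=h$, and the identity $\nabla^\perp h=\nabla\dv\Phi-\Phi$ gives $\partial_\nu h=\pm\psi'$ on $\Gamma_\pm$. Since $f'\to\psi'$ in $L^2(\Gamma)$, it follows that $h_f\to h$ in $H^1(D)$. On $\Gamma_+$,
$$
\eta^{-1}\psi'=c_1e^{-c_1s}-c_3e^{-c_3s},\qquad h=\eta^{-1}\psi'+(c_1-c_3)e^{-c_1s},
$$
and
$$
\int_0^\infty(\eta^{-1}\psi')^2ds=\int_0^\infty(c_1-c_3)e^{-c_1s}\,\eta^{-1}\psi'\,ds=\frac{(c_1-c_3)^2}{2(c_1+c_3)}.
$$
Consequently $d[h]=2\int_{\Gamma_+}h\psi'=2\eta^{-1}\|\psi'\|_\Gamma^2$.

{\bf 3}$^\circ$. Since $\gamma=\kappa\eta$, we arrive at $\limsup Q_\eta\le\eta^{-1}\|\psi'\|_\Gamma^2\,P(\alpha)$, where
$$
P(\alpha)=2+\frac1{2\kappa}\Big(1+\frac{\beta^2}{\gamma^2}\Big)-2\alpha\beta\Big(2+\frac1\kappa\Big)+\alpha^2\Big(2+\frac{\gamma^2}\kappa\Big).
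$$
By (\ref{norm}), $\beta<\gamma$ and $\beta^2(2+1/\kappa)^2>4(1+\gamma^2/\kappa)$. Hence
$$
\min_\alpha P(\alpha)<2+\frac1\kappa-\frac{4(\kappa+\gamma^2)}{2\kappa+\gamma^2}=\frac1\kappa-\frac{2\gamma^2}{2\kappa+\gamma^2}.
$$
This is negative because $\gamma^2>2$ and $\kappa>1$.\hfill$\square$

\section{Passage to the good conductor limit}\label{S5}

\subsection{Comparison with the limit form}

\begin{Lemma}\label{L4}
Fix $a\ne\pi/2$ and $\tau\in(0,1]$. There is $C$ such that, for all sufficiently large $\kappa$ and all $E=(F,iu)\in{\cal H}_0$,
\begin{equation}\label{low}
\frac{Q_\tau(E)}{k^2}\ge\frac{m[u]}{\tau\gamma}-N[f]-\frac C\gamma\|\rot V_f\|_D^2,\qquad f=u|_\Gamma .
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} We apply Lemma \ref{L1} with $h=h_f$ in $D$ and $h=\widetilde he^{-\gamma\varrho}$ in $M$. Here $\widetilde h$ is the angular reflection of $h_f$, and $\varrho$ is the distance to $\Gamma$. By (\ref{hf}) and (\ref{rep}),
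$$
\frac{Q_\tau(E)}{k^2}\ge\frac{m[u]}{\tau\gamma}-N[f]+2(c-1)\,d[h_f]-\frac{m[h]}{\gamma^2}.
$$
The level curves of $\varrho$ in $M$ are graphs over the $y$-axis with a common Lipschitz constant. By the trace inequality, the integral of $\widetilde h^2$ over each of them is at most $C\|h_f\|_D\,d[h_f]^{1/2}$. Therefore, for large $\gamma$,
\begin{align*}
m[h]&\le\int_M\big(2|\nabla\widetilde h|^2+3\gamma^2\widetilde h^2e^{-2\gamma\varrho}\big)\\
&\le C\big(d[h_f]+\gamma\|h_f\|_D\,d[h_f]^{1/2}\big)\le\frac\gamma2\,d[h_f]+C\gamma\|h_f\|_D^2 .
\end{align*}
On the other hand, $c^2-1=((\kappa-1)\gamma^2-\kappa)\gamma^{-4}$, so that $2\gamma(c-1)\to1/\tau\ge1$ as $\kappa\to\infty$. Thus the total coefficient of $d[h_f]$ is nonnegative for large $\kappa$. Since $h_f=\rot V_f$, we obtain (\ref{low}).\hfill$\square$

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Theorem \ref{T1} follows from Proposition \ref{P1} and Lemma \ref{L2}. Proposition \ref{P1} and Lemma \ref{L3} give a guided mode with $\tau<\sin(3\theta/2)$. In view of (\ref{tau}), this is Theorem \ref{T2}(i).

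For a groove, $M$ contains two disjoint quadrants adjacent to the faces. Hence (\ref{1d}) gives
\begin{equation}\label{mg}
m[u]\ge\gamma\|f\|_\Gamma^2 .
\end{equation}
Let $\theta>\pi/3$ and $\tau=1$. From (\ref{low}), (\ref{mg}) and Proposition \ref{P3} we get
$$
k^{-2}Q_1(E)\ge\Big(c_0-\frac C\kappa\Big)\|\rot V_f\|_D^2,\qquad E\in{\cal H}_0 .
$$
So ${\rm ind}\,Q_1=0$ for large $\kappa$, and Theorem \ref{T2}(ii) follows from Proposition \ref{P1}.\hfill$\square$

\subsection{Proof of Theorem \ref{T3}}

Let $\tau_j\le1$ correspond to $\beta_j$ by (\ref{tau}). Formula (\ref{as}) is equivalent to $\tau_j\to\eta_j$.

{\bf 1}$^\circ$. Let $\eta_j<\tau\le1$. By Proposition \ref{P2} and the continuity of $N$, there is a $j$-dimensional space $L\subset C_0^\infty(\Gamma\setminus\{0\})$ on which the form $\tau^{-1}\|f\|_\Gamma^2-N[f]$ is negative definite.

For $f\in L$ we use the fields (\ref{fD}) and (\ref{fM}) with $\alpha=0$. We multiply (\ref{fM}) by a fixed cutoff function of $t$, equal to $1$ near $t=0$, so that its support lies in the corresponding half of $M$. This changes (\ref{QM}) by a quantity exponentially small in $\gamma$. Since $k^2\to\infty$ and $\beta<\gamma$, formulae (\ref{QD}) and (\ref{QM}) give
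$$
k^{-2}Q_\tau\to\tau^{-1}\|f\|_\Gamma^2-N[f],\qquad\kappa\to\infty,
$$
uniformly on the unit sphere of $L$. By Proposition \ref{P1}, $\tau_j<\tau$ for large $\kappa$. Thus $\limsup\tau_j\le\eta_j$; for $\eta_j=1$ this inequality is trivial.

{\bf 2}$^\circ$. Let $0<\tau<\eta_j$ and $E\in{\cal H}_0$. For $\rho>0$, let $f_\rho$ equal $f=u|_\Gamma$ for $r>\rho$ and zero otherwise. With $b=\theta/2$ we have
$$
m[u]\ge\gamma\tanh(\gamma\rho\tan b)\,\|f_\rho\|_\Gamma^2,\qquad m[u]\ge\gamma\sin b\,\|f\|_\Gamma^2 .
$$
For a groove both inequalities follow from (\ref{mg}). For a wedge the first follows from (\ref{1d}) in the halves of $M$, and the second from the identity $\sin b\,\|f\|_\Gamma^2=\int_M\partial_x(u^2)$.

By Proposition \ref{P2}, imposing at most $j-1$ linear conditions on $E$ ensures that $N[f_\rho]\le\eta_j^{-1}\|f_\rho\|_\Gamma^2$. Applying (\ref{small}) to $f-f_\rho$, we then obtain
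$$
N[f]^{1/2}\le\bigg(\frac1{\sqrt{\eta_j\tanh(\gamma\rho\tan b)}}+\sqrt{\frac{\omega(\rho)}{\sin b}}\,\bigg)\Big(\frac{m[u]}\gamma\Big)^{1/2}.
$$
Also $\|\rot V_f\|_D^2\le N[f]$. We choose first $\rho$ small and then $\kappa$ large. Since $\tau<\eta_j$, estimate (\ref{low}) shows that $Q_\tau\ge0$ on a subspace of ${\cal H}_0$ of codimension at most $j-1$. By Proposition \ref{P1}, $\tau_j\ge\tau$. Hence $\liminf\tau_j\ge\eta_j$.\hfill$\square$

\begin{Remark}
The completeness of Ursell's solutions is used only for the groove case of Theorem \ref{T3}. Theorems \ref{T1} and \ref{T2} do not depend on it.
\end{Remark}

\section{Conclusions}

Below the critical frequencies, a lossless metal wedge guides a plasmon for every angle less than $\pi$. A V-groove does so throughout this band if and only if its angle is at most $\pi/3$. In the good conductor limit the two geometries share Ursell's sequence $\sin((2j+1)\theta/2)$: the term $j=0$ belongs to the wedge and the terms $j\ge1$ to the groove. For grooves wider than $\pi/3$ we have shown that the set of $\kappa>\kappa_c$ admitting a guided mode is bounded; its exact description remains open.

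\end{document}
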